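\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of Equilibrium Uniqueness in\\ Reputational Bargaining with Ultimatums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \citet{EZ2021} characterize the unique equilibrium play of two-sided reputational bargaining when one player can issue an ultimatum. We give a short, self-contained proof of their theorem. A player's regret at a date is the loss, relative to equilibrium, from conceding just after that date. One integration by parts shows that the product of the two regrets never falls, and that it rises whenever either regret is positive. This identity replaces the war-of-attrition arguments that exclude gaps and atoms, align the last concession times, and establish differentiability. The equilibrium then follows from two linear differential equations and one monotone equation for the last concession time. The proof covers existence and uniqueness, and it allows arbitrary distributions of concession and challenge times.

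\medskip
\noindent{\bf Keywords}: reputational bargaining, ultimatum, war of attrition
\end{abstract}

\section{Introduction}

A party to a dispute can often threaten to hand it to a court, and the opponent must then guess whether the threat rests on a sound claim. \citet{EZ2021} (EZ below) add such threats to the reputational bargaining model of \citet{AG2000} (AG below). Each of two players is either justified, and never concedes, or unjustified and strategic. A justified player~1 issues an ultimatum when an opportunity arrives. An unjustified player~1 can bluff with one whenever he likes.

Without ultimatums, AG show that there is a unique equilibrium. After a possible initial concession by one side, both sides concede at constant rates until a common finite time. The main theorem of EZ, their Theorem~1, shows that uniqueness and this pattern of concessions survive the addition of ultimatums, and that bluffing is confined to an initial phase.\footnote{The paper was later published as \citet{EZ2025}. Our references and comparisons are to the 2021 text.} Most of the work lies in showing that both players are indifferent about when to concede throughout one interval. EZ reach this point through nine preliminary claims, followed by a density and continuity argument.

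We obtain it from one identity. Call a player's \emph{regret} at time $t$ the loss, relative to equilibrium, from conceding just after $t$. Regret drifts upward because waiting is costly, and it is pushed down only by the opponent's concessions. But the opponent concedes only when the opponent's own regret is zero. In the \emph{product} of the two regrets, every downward movement of one factor is therefore multiplied by zero. It follows that once either regret is positive, both stay positive forever and nobody concedes again. Until then both regrets are zero, which is the required indifference.

The rest is short. We bound the measure of bluffs by a multiple of the measure of justified ultimatums, which handles atoms and singular parts together. We then track survival probabilities, which obey linear equations, in place of reputations. The only outside tools are Fubini's theorem, the Jordan decomposition of a signed measure, and the solution of a first-order linear differential equation. In particular, AG's characterization is not used; it comes out as a special case.

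Section~\ref{sec:model} sets up the game and computes payoffs. Section~\ref{sec:eq} states the theorem and displays the equilibrium. Section~\ref{sec:lit} compares the argument with earlier work, and Section~\ref{sec:conc} concludes. The proof is in Appendix~\ref{sec:proof}.

\section{Model}\label{sec:model}

The game is that of EZ, whose $\gamma_1,c_1,k_2,w_1,G_1,q_2$ we write without subscripts. Player~1 (he) and player~2 (she) demand shares $a_1,a_2\in(0,1)$ of a unit surplus, with $D:=a_1+a_2-1>0$. Player $i$ discounts at rate $r_i>0$ and is justified with probability $z_i\in(0,1)$. Types are private and independent, and $j$ always denotes the opponent of $i$. Time runs over $[0,\infty)$. Only unjustified players can concede, and a concession by $i$ gives $1-a_j$ to $i$ and $a_j$ to $j$.

\paragraph{Challenges.} Player~1 can also end the negotiation with an ultimatum, or \emph{challenge}, at cost $cD$. If justified, he does so at an exponential time with rate $\gamma\ge0$. If unjustified, he may do so at any time, and we call his challenge a \emph{bluff}.

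\paragraph{Responses and the court.} A challenged player~2 either yields, which amounts to conceding, or pays $kD$ to see the challenge in court. If justified, she always sees it. In court, an unjustified player loses to a justified one, and player~1 wins with probability $w$ if both are unjustified. The winner's demand is implemented.

\paragraph{Assumptions.} As in EZ, $0\le w<c<1$ and $0<k<1-w$. Simultaneous concessions split the disputed amount $D$ equally, and a concession takes precedence over a simultaneous challenge.

\paragraph{Strategies.} Let $F_i(t)$ be the probability that an unjustified player $i$ concedes by time $t$, and $G(t)$ the probability that an unjustified player~1 challenges by time $t$. These functions are nondecreasing and right-continuous, vanish at $0^-$, and satisfy $F_1+G\le1$ and $F_2\le1$. We count never acting as conceding at $\infty$, so $dF_i$ is a measure on $[0,\infty]$. An unjustified player~2 yields to a challenge at $t$ with probability $q(t)$, where $q$ is Borel measurable. An \emph{equilibrium} is a Bayesian Nash equilibrium $(F_1,G,F_2,q)$.

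The ex ante distributions of concessions, bluffs, and justified challenges are
\[
C_i:=(1-z_i)F_i,\qquad B:=(1-z_1)G,\qquad J(t):=z_1(1-e^{-\gamma t}).
\]
The \emph{survival probabilities}, of not having acted by time $t$, are
\[
S_1:=1-C_1-B-J\ge z_1e^{-\gamma t}>0,\qquad S_2:=1-C_2\ge z_2>0 .
\]

\paragraph{Payoffs.} Write $\overline f(t):=[f(t^-)+f(t)]/2$. Right-continuous functions $f,g$ of bounded variation satisfy the product rule
\begin{equation}\label{eq:product}
f(t)g(t)-f(0^-)g(0^-)=\int_{[0,t]}\overline f\,dg+\int_{[0,t]}\overline g\,df
\end{equation}
\citep{Hewitt1960}. This is Fubini's theorem for $df\otimes dg$ on $[0,t]^2$, with the square cut into two triangles that each receive half of the diagonal.

If an unjustified player $i$ has expected payoff $1-a_j+Dx$, we call $x$ the player's \emph{gain}. Suppose that $i$ waits through time $t$, yielding to any challenge, and concedes just afterward. The payoff is
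\[
\int_{[0,t]}e^{-r_is}\big[D\,dC_j(s)-(1-a_j)\,dS_j(s)\big]+(1-a_j)e^{-r_it}S_j(t).
\]
Applying \eqref{eq:product} to $e^{-r_it}S_j(t)$ shows that the gain is
\begin{equation}\label{eq:W}
W_i(t):=\int_{[0,t]}e^{-r_is}\big[dC_j(s)-\lambda_jS_j(s)\,ds\big],\qquad\text{where }\lambda_j:=\frac{r_i(1-a_j)}{D}>0 .
\end{equation}
By the equal-split rule, conceding exactly at $t\in[0,\infty]$ gains $\overline W_i(t)$, where $W_i(0^-):=0$ and $\overline W_i(\infty):=W_i(\infty):=\lim_{t\to\infty}W_i(t)$. A bluff at $t$ gains
\begin{equation}\label{eq:bluff}
W_1(t)+e^{-r_1t}S_2(t)\Delta(t),\qquad\text{where }\Delta:=\Big(1-\frac{z_2}{S_2}\Big)\big[w+(1-w)q\big]-c .
\end{equation}
Finally, compared with yielding, seeing a challenge earns player~2 an extra $(1-w-k)D$ against a bluff and costs her $kD$ otherwise. She is still waiting at time $t$ with probability $1-F_2(t)$, so her gain from $(F_2,q)$ is
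\begin{equation}\label{eq:gain2}
\int_{[0,\infty]}\overline W_2\,dF_2+\int_{[0,\infty)}e^{-r_2t}(1-F_2)(1-q)\,dM,\qquad\text{where }M:=(1-w-k)B-kJ .
\end{equation}

\section{Equilibrium characterization}\label{sec:eq}

\begin{theorem}[\citealp{EZ2021}]\label{thm}
Let $\gamma>0$. An equilibrium exists, and there are times $0\le T_1<T<\infty$ for which each equilibrium $(F_1,G,F_2,q)$ has these properties.
\begin{enumerate}
\item Each $F_i$ increases strictly on $(0,T)$ and is constant on $[T,\infty)$.
\item Neither $F_i$ has an atom in $(0,T]$, and $F_1(0)F_2(0)=0$.
\item \begin{enumerate}
\item $G$ has no atom, increases strictly on $[0,T_1]$, and is constant on $[T_1,\infty)$.
\item $0<q<1$ almost everywhere on $[0,T_1]$, and $q=1$ almost everywhere on $(T_1,T]$.
\end{enumerate}
\item $F_1(T)+G(T_1)=F_2(T)=1$.
\end{enumerate}
All equilibria share the same $F_1$, $F_2$, and $G$, and the same $q$ almost everywhere on $[0,T]$. If $\gamma=0$, the assertions that do not concern $q$ remain true, with $0$ in place of $T_1$.
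\end{theorem}

EZ do not single out the case $\gamma=0$. In that case challenges never occur and the assertions about $q$ are false (Remark~\ref{rem:zero}), so the last sentence cannot be strengthened.

We now write down the strategies. Appendix~\ref{sec:proof} shows that every equilibrium has this form and that these strategies are an equilibrium.

\subsection{Survival probabilities}

Define the positive constants
\[
\beta:=\frac{k}{1-w-k},\qquad \theta:=-\frac{\log(1-c)}{\lambda_2}.
\]
Here $\beta$ is the ratio of bluffs to justified challenges at which player~2 is indifferent between her two responses. Bluffing will stop when the time left until $T$ falls to $\theta$. With $x^+:=\max\{x,0\}$, let
\[
h_1(x):=1+\lambda_1\int_0^{x}e^{(\lambda_1-\gamma)s}ds+\beta\gamma\int_0^{(x-\theta)^+}e^{(\lambda_1-\gamma)s}ds,\qquad h_2(x):=e^{\lambda_2x}.
\]
For any $T>0$ and $t\in[0,T]$, put
\[
T_1:=(T-\theta)^+,\qquad \widehat S_1(t):=z_1e^{-\gamma t}h_1(T-t),\qquad \widehat S_2(t):=z_2h_2(T-t).
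\]
Differentiation gives $h_1'=(\lambda_1-\gamma)h_1+\gamma+\beta\gamma\mathbf 1_{x>\theta}$ for $x\ne\theta$. Hence $\widehat S_1$ and $\widehat S_2$ are the unique absolutely continuous solutions on $[0,T]$ of the linear equations
\begin{align}
-S_1'&=\lambda_1S_1+(1+\beta\mathbf 1_{t<T_1})J', & S_1(T)&=z_1e^{-\gamma T},\label{eq:S1}\\
-S_2'&=\lambda_2S_2, & S_2(T)&=z_2.\label{eq:S2}
\end{align}

\subsection{Last concession time and strategies}

Both $h_i$ are continuous and strictly increasing with $h_i(0)=1$, and $h_2$ is unbounded. So exactly one $T>0$ satisfies
\begin{equation}\label{eq:T}
\max\{z_1h_1(T),\,z_2h_2(T)\}=1 .
\end{equation}
With this $T$, the equilibrium is given by
\begin{align}
C_i(t)&=1-z_ih_i(T)+\lambda_i\int_0^{\min\{t,T\}}\widehat S_i(s)\,ds,\label{eq:C}\\
B(t)&=\beta J(\min\{t,T_1\}),\label{eq:B}\\
q(t)&=\begin{cases}\dfrac1{1-w}\Big[\dfrac{c}{1-e^{-\lambda_2(T-t)}}-w\Big]&\text{if }t<T_1,\\[2mm] 1&\text{if }t\ge T_1.\end{cases}\label{eq:q}
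\end{align}
For $t<T_1$ we have $w<c<1-e^{-\lambda_2(T-t)}<1$, so $0<q(t)<1$.

\begin{remark}[No ultimatum opportunities]\label{rem:zero}
If $\gamma=0$, then $B=J=M=0$ in this equilibrium, and \eqref{eq:C} is the equilibrium of AG. Replacing $q$ by $0$ leaves \eqref{eq:gain2} unchanged and makes $\Delta\le w-c<0$. The result is a second equilibrium, which has the same play and violates Property~3(b).
\end{remark}

\section{Relation to literature}\label{sec:lit}

The model, the theorem, and the equilibrium are due to EZ. They build on AG, who found the concession rates $\lambda_i$ and determined the initial concession from the requirement that both players finish conceding together. Earlier analyses of wars of attrition include \citet{KW1982}, with reputations, and \citet{HWW1988}, with complete information. \citet{FW2022} survey reputational bargaining.

Three ingredients of our proof come from EZ. The first is the observation that player~2 earns nothing from being challenged. Our step~(a) is a version of their claims (a)--(c), written as an inequality between measures. The second is the indifference argument that locates the bluffing phase, our step~(d). The third is solving backward from the last concession time. Indeed, $1/h_i(x)$ is the posterior probability that player $i$ is justified when time $x$ remains, so $x\mapsto(1/h_1(x),1/h_2(x))$ traces their reputation coevolution curve. Passing to reciprocals is the classical linearization of their Bernoulli equations.

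What we add is the identity for the product of regrets, Equation~\eqref{eq:key}, which we have not seen elsewhere. Adapting AG, claims (d)--(i) of EZ establish in turn a common last concession time, the absence of simultaneous atoms, the continuity of payoffs, the absence of common gaps, the absence of individual gaps, and the absence of atoms after time zero. Indifference on a dense set is then extended to an interval and differentiated. Our steps (b) and (c) replace this whole chain. They yield indifference first, and the other properties are read off the resulting formula. In addition, Equation~\eqref{eq:T} fixes both initial concessions at once, with no cases for the sign of $\lambda_1-\gamma$ or for the identity of the player who concedes.

\section{Conclusion}\label{sec:conc}

The pattern of concessions in this game rests on one fact: each player's regret can fall only when the other's is zero. We have used it to prove the characterization for one-sided ultimatums and single demands, on which EZ base their other results. The cancellation relies on there being two players. It would be useful to have an analogue for more, for instance in the three-player game of \citet{KS2026}, who restrict attention to equilibria with absolutely continuous concession distributions after time zero.

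\appendix
\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{proof}
Let $\gamma\ge0$. In steps (a)--(e), fix any equilibrium and let $v_i$ be player $i$'s equilibrium gain. Define the \emph{regret} $R_i:=v_i-W_i$. By \eqref{eq:W},
\begin{equation}\label{eq:dR}
R_i(0^-)=v_i,\qquad dR_i=e^{-r_it}\big(\lambda_jS_j\,dt-dC_j\big).
\end{equation}
No concession time is a profitable deviation, so $\overline R_i\ge0$, and taking limits from the right gives $R_i\ge0$. Since $R_i$ jumps only downward,
\begin{equation}\label{eq:order}
0\le R_i(t)\le\overline R_i(t)\le R_i(t^-).
\end{equation}
No bluff is a profitable deviation, and almost every bluff that is made is optimal. So by \eqref{eq:bluff},
\begin{equation}\label{eq:opt}
e^{-r_1t}S_2\Delta\le R_1\quad\text{everywhere, with equality $dB$-a.e.}
\end{equation}

\begin{enumerate}[leftmargin=*,label=(\alph*)]

\item {\bf Player 2 earns nothing from challenges.} We show that
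\begin{gather}
dB=0\text{ on }\{F_2=1\};\qquad dB\le\beta\,dJ,\text{ with equality on }\{q<1,\ F_2<1\};\label{eq:cap}\\
\overline R_i=0\quad dF_i\text{-a.e.\ on }[0,\infty],\quad i=1,2.\label{eq:slack}
\end{gather}
By \eqref{eq:opt}, $\Delta\ge0$ holds $dB$-a.e. But $\Delta\le w-c<0$ wherever $q=0$ or $F_2=1$. Hence $dB$ is concentrated on $E:=\{q>0,\ F_2<1\}$.

Let $dM=dM^+-dM^-$ be the Jordan decomposition. Given $F_2$, the response $q$ maximizes the second integral in \eqref{eq:gain2}. So on $\{F_2<1\}$ we have $q=0$ $dM^+$-a.e.\ and $q=1$ $dM^-$-a.e. In particular, $dM^+$ vanishes on $E$. It also vanishes off $E$, because $dM^+\le dB$. Thus $dM\le0$, with equality on $\{q<1,\ F_2<1\}$, which proves \eqref{eq:cap}.

The second integral in \eqref{eq:gain2} is therefore zero, so $\int\overline R_2\,dF_2=0$. This gives \eqref{eq:slack} for player~2. For player~1, \eqref{eq:slack} just says that he concedes at optimal times.

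\item {\bf The product of the regrets is nondecreasing.} Apply \eqref{eq:product} to $R_1R_2$ and substitute \eqref{eq:dR}. The terms containing $\overline R_1\,dC_1$ and $\overline R_2\,dC_2$ vanish by \eqref{eq:slack}, and $\overline R_i=R_i$ off a countable set. Hence
\begin{equation}\label{eq:key}
\boxed{\;R_1(t)R_2(t)=v_1v_2+\int_0^t\Big[\lambda_1e^{-r_2s}S_1(s)R_1(s)+\lambda_2e^{-r_1s}S_2(s)R_2(s)\Big]ds\;}
\end{equation}
for every finite $t\ge0$, and in the limit for $t=\infty$.

\item {\bf Both regrets are zero until both unjustified players have acted.} Let
\[
T:=\inf\{t\ge0: R_1(t)+R_2(t)>0\},\qquad\inf\emptyset:=\infty .
\]
Both regrets vanish on $[0,T)$. By \eqref{eq:dR}, $dC_2=\lambda_2S_2\,dt\ge\lambda_2z_2\,dt$ on $(0,T)$, so $T<\infty$.

Let $t\in(T,\infty]$. By right-continuity, $R_1+R_2>0$ on some subinterval of $(T,t)$, so \eqref{eq:key} gives $R_1(t)R_2(t)>0$. By \eqref{eq:order} and \eqref{eq:slack}, neither $dF_i$ has mass on $(T,\infty]$. Thus $F_2(T)=1$. Then $dB=0$ on $[T,\infty)$ by \eqref{eq:cap}, so $F_1(T)+G(T)=1$. Equivalently,
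\begin{equation}\label{eq:end}
S_1(T)=z_1e^{-\gamma T},\qquad S_2(T)=z_2 .
\end{equation}

If $T=0$, then $F_1(0)=F_2(0)=1$ and $\overline R_1(0)=R_1(0)+C_2(0)/2>0$, contrary to \eqref{eq:slack}. So $T>0$, and \eqref{eq:order} gives $R_i(T)\le R_i(T^-)=0$. Both regrets therefore vanish on all of $[0,T]$. Now \eqref{eq:dR}, together with \eqref{eq:key} at $t=0$, yields
\begin{equation}\label{eq:rates}
dC_i=\lambda_iS_i\,dt\text{ on }(0,T],\qquad C_1(0)C_2(0)=v_2v_1=0 .
\end{equation}

\item {\bf Bluffing lasts until $T_1=(T-\theta)^+$.} By \eqref{eq:end} and \eqref{eq:rates}, $S_2$ solves \eqref{eq:S2}, so $S_2=\widehat S_2$ on $[0,T]$. Hence $F_2<1$ on $[0,T)$, and on $[0,T]$
\[
\Delta(t)=\big(1-e^{-\lambda_2(T-t)}\big)\big[w+(1-w)q(t)\big]-c .
\]
Since $R_1=0$ on $[0,T]$, \eqref{eq:opt} says that $\Delta\le0$ there, with equality $dB$-a.e.

On $(T_1,T]$ we have $1-e^{-\lambda_2(T-t)}<c$. So $\Delta<0$ and $dB=0$, and then \eqref{eq:cap} forces $q=1$ $dJ$-a.e.

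On $[0,T_1)$ we have $1-e^{-\lambda_2(T-t)}>c$, so $\Delta\le0$ forces $q<1$. Then $dB=\beta\,dJ$ by \eqref{eq:cap}, and so $\Delta=0$ $dJ$-a.e.

As $B$ has no atom by \eqref{eq:cap}, this proves \eqref{eq:B}. It also proves \eqref{eq:q} $dJ$-a.e.\ on $[0,T]$.

\item {\bf Uniqueness and the four properties.} By \eqref{eq:B}, \eqref{eq:end}, and \eqref{eq:rates}, $S_1$ solves \eqref{eq:S1}, so $S_1=\widehat S_1$ on $[0,T]$. Thus $C_i(0)=1-S_i(0)=1-z_ih_i(T)$ for both players, and integrating \eqref{eq:rates} gives \eqref{eq:C}. The numbers $C_1(0)$ and $C_2(0)$ are nonnegative and their product is zero. This is Equation~\eqref{eq:T}, so $T$ is the same in every equilibrium, and hence so are $T_1$, $F_1$, $F_2$, and $G$.

Properties 1 and 2 follow from \eqref{eq:T} and \eqref{eq:C}, and Property~4 from \eqref{eq:B} and \eqref{eq:end}. If $\gamma>0$, then $dJ$ has the same null sets as Lebesgue measure, so \eqref{eq:B} and \eqref{eq:q} give Property~3 and the uniqueness of $q$. If $\gamma=0$, then $G=0$, and Properties 3(a) and 4 hold with $0$ in place of $T_1$.

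\item {\bf Existence.} Now define $T$, $C_i$, $B$, and $q$ by \eqref{eq:T}--\eqref{eq:q}. The functions $C_i$ and $B$ are nonnegative and nondecreasing. By \eqref{eq:S1} and \eqref{eq:S2}, the associated $S_i$ has the same initial value and the same derivative as $\widehat S_i$, so $S_i=\widehat S_i$ on $[0,T]$. At $T$ this reads $C_1(T)+B(T)=1-z_1$ and $C_2(T)=1-z_2$. The formulas therefore define strategies, under which both unjustified players act by time $T$.

By \eqref{eq:W}, $W_i$ equals $C_j(0)$ on $[0,T]$ and decreases afterward. So $\overline W_i\le C_j(0)$ everywhere, with equality on $(0,T]$. Equality also holds at $0$ if $C_i(0)>0$, because then $C_j(0)=0$ by \eqref{eq:T}. Thus $\overline W_i=C_j(0)$ holds $dF_i$-a.e.

By \eqref{eq:q}, $\Delta=0$ on $[0,T_1)$, where $dB$ is concentrated. For $t\ge T_1$ we have $1-z_2/S_2(t)\le c$, so $\Delta(t)\le0$. By \eqref{eq:bluff}, no action of player~1 gains more than $C_2(0)$, and his strategy gains exactly that.

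Finally, $dM\le0$, so by \eqref{eq:gain2} no strategy of player~2 gains more than $C_1(0)$. Her strategy gains exactly that, because $(1-q)\,dM=0$. The profile is an equilibrium.\qedhere
\end{enumerate}
\end{proof}

\end{document}
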